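\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of partial regularity]{A short proof of partial regularity for singular solutions to the Monge-Amp\`{e}re equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mooney's theorem that an Alexandrov solution of
$$\det D^2u \geq 1$$
in a ball of $\mathbb{R}^n$ is strictly convex outside a set of zero $\mathcal{H}^{n-1}$ measure. The tools are the definition of a subgradient, a decomposition into convex cells, and Fubini's theorem. The argument bounds the union of all segments on which $u$ is affine.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the size of the set where a convex function with $\det D^2u \geq 1$ fails to be strictly convex. Here $u$ is called strictly convex at $x$ if some supporting plane touches its graph over $x$ and nowhere else. We give a new proof of the following result \cite[Theorem 1.1]{M1}.

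\begin{thm}[Mooney]\label{Main}
Let $u$ be a convex function in $B_1 \subset \mathbb{R}^n$ satisfying
$$\det D^2u \geq 1$$
in the Alexandrov sense, and let $\Sigma$ be the set of points at which $u$ is not strictly convex. Then
$$\mathcal{H}^{n-1}(\Sigma) = 0.$$
\end{thm}

In the plane $\Sigma$ is empty, a fact that goes back to Alexandrov \cite{A}. For $n \geq 3$, Pogorelov's examples are affine along a segment, and Caffarelli \cite{C} showed that a convex set on which $u$ is affine has dimension less than $\frac{n}{2}$. The union of these sets can nevertheless have dimension $n-1$ (see \cite{M1}, \cite{M2}), so the exponent in Theorem \ref{Main} is sharp. The theorem is the main step towards the $W^{2,1}$ regularity and unique continuation results of \cite{M1}.

The original proof works at one singular point at a time. John's lemma and a barrier bound the volume of the sections of $u$. One then passes to $v = u + \frac{1}{2}|x|^2$ and shows, by tilting supporting planes, that the sections of $v$ of height $h$ have two axes of length $o(h^{1/2})$. An Alexandrov estimate on a lower dimensional slice produces small balls $B_r$ in which the Monge-Amp\`{e}re mass of $v$ is much larger than $r^{n-1}$, and Vitali's lemma concludes. The later arguments that we know of follow this route. Hu \cite{H} applies Mooney's criterion on sections \cite[Theorem 3.1]{M1} to $k$-Hessian equations. Chen, Li, Li, Liu and Wu \cite[Lemma 3.1]{CLLLW} give a quantitative form of the part of the argument that yields $\dim \Sigma \leq n-1$.

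Our proof bypasses that criterion and all of the steps just listed. It rests on two observations. First, the points at which $u$ has a second difference of size $h$ with a long increment fill a volume $o(h)$, by Fubini's theorem in the space of slopes. Second, the region where $u$ lies within $h$ of one of finitely many supporting planes splits into convex cells. If the planes have long contact sets, then a fixed fraction of each cell consists of such points. Besides being shorter, the argument gives a little more: it treats every point at which \emph{some} supporting plane touches along a segment, and it bounds Minkowski content (Remark \ref{Minkowski}).

Both observations have antecedents. The first develops the classical reason for strict convexity in the plane, namely that near a flat segment the derivative along the segment is almost constant (see \cite{F} for the planar theory). The cells in the second are those of a power diagram \cite{Au}, and shrinking them is in the spirit of the cap coverings of Ewald, Larman and Rogers \cite{ELR} and of B\'{a}r\'{a}ny and Larman \cite{BL}. The closest earlier estimate that we know is in the proof of \cite[Lemma 3.5]{M2}. There, for $\lambda \leq \det D^2u \leq \Lambda$, Mooney uses slicing and the engulfing property to count long sections of height about $h$, which amounts to a bound $O(h)$ on their total volume. Theorem \ref{Main} calls for $o(h)$, with no upper bound on the determinant.

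Section \ref{Prelims} contains the definitions and one inequality for convex functions. Theorem \ref{Main} is proved in Section \ref{PfofMain}, which ends with the extension to contact sets of higher dimension. None of the results cited above is used in the proof.

\section{Preliminaries}\label{Prelims}

Let $u$ be convex in $B_1$. A \emph{supporting plane} is an affine function $L \leq u$ whose \emph{contact set} $\{u = L\}$ is nonempty. Contact sets are convex. The slopes of the supporting planes that touch at $x$ form the nonempty set $\partial u(x)$ of subgradients, and $\partial u(A) = \bigcup_{x \in A} \partial u(x)$. The inequality $\det D^2u \geq 1$ holds in the Alexandrov sense if
\begin{equation}\label{Alex}
|\partial u(A)| \geq |A| \quad \text{for all Borel sets } A \subset B_1.
\end{equation}
Subgradients are locally bounded, and the graph of $\partial u$ is closed. Hence $\partial u$ sends compact sets to compact sets, and open sets to Borel sets.

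If $n=1$, then \eqref{Alex} prevents $u$ from being affine on an interval, so we assume $n \geq 2$. We write $p = (p',p_n) \in \mathbb{R}^{n-1} \times \mathbb{R}$, and $|\cdot|_d$ denotes Lebesgue measure in $\mathbb{R}^d$ when $d < n$.

\begin{lem}\label{ThreePlanes}
If $p \in \partial u(y)$, $q \in \partial u(z)$ and $y \pm a \in B_1$, then
$$(q-p) \cdot (a + y - z) \leq u(y+a) + u(y-a) - 2u(y).$$
\end{lem}
\begin{proof}
Add the three inequalities
\begin{align*}
u(y+a) &\geq u(z) + q \cdot (y+a-z), \\
u(z) &\geq u(y) + p \cdot (z-y), \\
u(y-a) &\geq u(y) - p \cdot a. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{PfofMain}

From now on $u$ satisfies \eqref{Alex}. Fix $R,\tau \in (0,1)$ and $t \in \mathbb{R}$. Let $K > 0$ bound the subgradients of $u$ in $B_R$, so that $u$ is $K$-Lipschitz there. Call a supporting plane $L$ \emph{crossing} if $\{u = L\} \cap B_R$ meets both of the hyperplanes $\{x_n = t \pm 6\tau\}$, and put
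$$E = \bigcup_{L \text{ crossing}} \{u = L\} \cap B_R.$$
We will prove the following more precise statement.

\begin{thm}\label{General}
As $r \rightarrow 0$, the set $E$ can be covered by $o(r^{1-n})$ balls of radius $r$. In particular, $\mathcal{H}^{n-1}(E) = 0$.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}:}]
A point $x \in \Sigma$ lies in a contact set that contains a second point $y$. After permuting the coordinates we have $x_n \neq y_n$. Choose rational $R, \tau, t$ such that $x,y \in B_R$ and both numbers $t \pm 6\tau$ lie between $x_n$ and $y_n$. Then $x \in E$. So $\Sigma$ is covered by countably many sets to which Theorem \ref{General} applies.
\end{proof}

To prove Theorem \ref{General} we compare a neighborhood of $E$ with a set of approximate midpoints of flat segments. Consider the slab
$$T = \{x \in B_R : |x_n - t| < \tau\}.$$
For $h > 0$, let $Z_h$ be the set of $y \in T$ for which there is a vector $a$ with
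\begin{equation}\label{Flat}
|a_n| = 3\tau, \qquad y \pm a \in B_R, \qquad u(y+a) + u(y-a) - 2u(y) < 2h.
\end{equation}
This set is open, since $u$ is continuous. The first lemma says that it is small, and is the only place where \eqref{Alex} is used.

\begin{lem}\label{Fibers}
We have $|Z_h| = o(h)$ as $h \rightarrow 0$.
\end{lem}

A point of $E$ may be an endpoint of its contact set, so it need not be an approximate midpoint. The second lemma shows that this costs only a constant factor in volume.

\begin{lem}\label{Cells}
If $L_1,\dots,L_N$ are crossing and $h > 0$, then
$$\big|\{x \in B_R : u(x) < \max_i L_i(x) + h\}\big| \leq (2/\tau)^n \, |Z_h|.$$
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{General}:}]
For $r < R$, take a maximal family of points $x_1,\dots,x_N \in E$ with mutual distances at least $2r$. The balls $B_{2r}(x_i)$ cover $E$. The sets $B_r(x_i) \cap B_R$ are disjoint, and each contains a ball of radius $r/2$. If $L_i$ is a crossing plane that touches at $x_i$, then $u < L_i + 2Kr$ in $B_r(x_i) \cap B_R$. Lemmas \ref{Cells} and \ref{Fibers} now give
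$$N\,|B_{r/2}| \leq (2/\tau)^n\,|Z_{2Kr}| = o(r),$$
that is, $N = o(r^{1-n})$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{Fibers}:}]
The set $\partial u(T)$ is bounded and Borel. Denote the measure of its fiber over $p' \in \mathbb{R}^{n-1}$ by
$$\ell(p') = |\{s \in \mathbb{R} : (p',s) \in \partial u(T)\}|_1.$$

Let $y \in Z_h$ and $p \in \partial u(y)$, and suppose that $p + se_n \in \partial u(z)$ for some $z \in T$. Take $a$ as in \eqref{Flat}, with its sign chosen so that $sa_n \geq 0$. Since $|y_n - z_n| < 2\tau$, Lemma \ref{ThreePlanes} gives
\begin{equation}\label{Short}
\tau |s| \leq s\,(a_n + y_n - z_n) < 2h.
\end{equation}
Thus $\ell(p') \leq 4h/\tau$ for every $p \in \partial u(Z_h)$. Now apply \eqref{Alex} and Fubini's theorem, noting that the fibers with $\ell = 0$ contribute nothing:
$$|Z_h| \leq |\partial u(Z_h)| \leq \int_{\{0 < \ell \leq 4h/\tau\}} \ell(p')\,dp' \leq \frac{4h}{\tau}\,\big|\{0 < \ell \leq 4h/\tau\}\big|_{n-1}.$$
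The sets $\{0 < \ell \leq 4h/\tau\}$ are bounded and decrease to the empty set as $h \downarrow 0$. Their measures therefore tend to zero.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Cells}:}]
We may assume that the $L_i$ are distinct. The set to be estimated is the union of the convex cells
$$V_i = \{x \in B_R : u(x) < L_i(x) + h, \ \ L_i(x) \geq L_j(x) \text{ for all } j\}.$$
Two cells meet only within a null set $\{L_i = L_j\}$. Since $L_j \leq u$ for all $j$, the cell $V_i$ contains $\{u = L_i\} \cap B_R$. As $L_i$ is crossing, $V_i$ therefore contains a segment $[m - 2a,\, m + 2a]$, depending on $i$, with $m_n = t$ and $a_n = 3\tau$.

Shrink $V_i$ towards $m$ by the factor $\theta = \tau/2 < 1/2$, to obtain
$$W_i = \theta V_i + (1-\theta)m \subset V_i.$$
We claim that $W_i \subset Z_h$. Let $y = \theta x + (1-\theta)m$ with $x \in V_i$. Then $|y_n - t| = \theta|x_n - m_n| < \tau$, so $y \in T$. By convexity,
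$$y \pm a = \theta x + (1-\theta)\Big(m \pm \frac{a}{1-\theta}\Big) \in V_i.$$
Consequently
$$u(y+a) + u(y-a) < 2L_i(y) + 2h \leq 2u(y) + 2h,$$
which proves the claim. Like the $V_i$, the sets $W_i$ overlap only in null sets, so
\[
\theta^n \sum_i |V_i| = \sum_i |W_i| \leq |Z_h|. \qedhere
\]
\end{proof}

\begin{rem}\label{Minkowski}
We used only that each point of $\Sigma$ lies in some contact set with more than one point. If $u$ is affine on a segment, then a supporting plane at the midpoint touches along the whole segment. Hence the union of all nondegenerate closed segments on which $u$ is affine is $\mathcal{H}^{n-1}$-null. The segments in $B_R$ of length at least $d > 0$ are covered by finitely many sets $E$: take $\tau = d/(13\sqrt{n})$ and $t \in \tau\mathbb{Z} \cap (-1,1)$, in each coordinate direction. By Theorem \ref{General}, their union has zero $(n-1)$-dimensional Minkowski content.
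\end{rem}

\begin{rem}\label{HigherDim}
For $1 \leq k \leq n-1$, the same proof shows that the union of the contact sets of dimension at least $k$ is $\mathcal{H}^{n-k}$-null (compare \cite[Remark 3.4]{M1} and \cite{H}). Write $x = (x',x'') \in \mathbb{R}^{n-k} \times \mathbb{R}^k$, take $t \in \mathbb{R}^k$, and let $T = \{x \in B_R : |x''-t| < \tau\}$. Call $L$ crossing if
$$\{m + a : a \in \Pi, \ |a''| \leq 6\tau\} \subset \{u = L\} \cap B_R$$
for some $m$ with $m'' = t$ and some linear subspace $\Pi$ that is a graph over the $x''$ variables. Up to permuting coordinates, countably many choices of $R,\tau,t$ again suffice. Let $Z_h$ be the open set of $y \in T$ for which there is such a $\Pi$ with the last two conditions of \eqref{Flat} holding for all $a \in \Pi$ with $|a''| = 3\tau$.

Lemma \ref{Cells} and its proof carry over, with $a$ ranging over these vectors. In Lemma \ref{Fibers} we now have $s \in \mathbb{R}^k$, and choosing $a''$ in the direction of $s$ gives $\tau|s| < 2h$ as in \eqref{Short}. The fibers that meet $\partial u(Z_h)$ thus have $k$-dimensional measure at most $(4h/\tau)^k$. It follows that $|Z_h| = o(h^k)$, and that $o(r^{k-n})$ balls of radius $r$ cover $E$.

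A $k$-dimensional contact set has positive $\mathcal{H}^k$ measure, so it can exist only if $k < n-k$. This is Caffarelli's bound \cite{C}.
\end{rem}

\end{document}
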